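\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\nto}{\nrightarrow}
\newcommand{\To}{\Rightarrow}

\title{\bf Vertex-critical $(P_7,\text{cricket})$-free graphs\\ and colouring triangle-free $P_7$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(F_1,F_2)$-free if it has no induced subgraph isomorphic to $F_1$ or $F_2$. It is $k$-vertex-critical if it has chromatic number $k$ and deleting any vertex lowers the chromatic number. Let $P_t$ be the path on $t$ vertices, and let $Q_s$ be a triangle with $s$ pendant vertices attached to one of its vertices. Thus $Q_0$ is the triangle and $Q_2$ is the cricket. We prove that for all $k$ and $s$ there are only finitely many $k$-vertex-critical $(P_7,Q_s)$-free graphs and, more generally, only finitely many $(P_7,Q_s)$-free minimal obstructions to list $k$-colouring. It follows that the chromatic number of a triangle-free $P_7$-free graph can be computed in polynomial time, and that \textsc{List $k$-Colouring} has a certifying polynomial time algorithm on these graphs for every fixed $k$. The latter answers questions of Huang, Johnson and Paulusma, which were open even for bipartite graphs. It completes the complexity classification of \textsc{List $k$-Colouring}, for $k\geq4$, on graphs with a forbidden induced path and a forbidden induced cycle. The list version of our theorem fails for $P_8$. For every graph $H$ without an induced bull or house, we also determine whether it holds with $H$ in place of $Q_s$.
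\end{abstract}

\section{Introduction}

All graphs are simple and, apart from some auxiliary graphs in the proofs, finite. For a family $\mathcal F$ of graphs, a graph is \textit{$\mathcal F$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal F$. A graph $G$ is \textit{$k$-vertex-critical} if $\chi(G)=k$ and all its proper induced subgraphs are $(k-1)$-colourable. We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices, $G_1+G_2$ for a disjoint union, and $\ell G$ for $\ell$ disjoint copies of $G$.

In \textsc{List $k$-Colouring}, each vertex $v$ of $G$ has a list $L(v)\subseteq\{1,\ldots,k\}$. One asks for an \textit{$L$-colouring}, that is, a proper colouring in which every vertex gets a colour from its list. The pair $(G,L)$ is a \textit{minimal $k$-obstruction} if $G$ has no $L$-colouring but every proper induced subgraph has one. The $(k+1)$-vertex-critical graphs are the minimal $k$-obstructions in which all lists are full.

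\begin{question}\label{q:finite}
For which families $\mathcal F$ are there, for every $k$, only finitely many $k$-vertex-critical $\mathcal F$-free graphs? For which are there only finitely many $\mathcal F$-free minimal $k$-obstructions?
\end{question}

Finiteness gives a polynomial time algorithm for the corresponding colouring problem, together with a certificate of bounded size for every negative answer: it suffices to inspect all induced subgraphs up to a fixed order.

For a single forbidden graph, Rz\k{a}\.zewski~\cite{R26} recently completed the answer by proving finiteness for $P_4+\ell P_1$. For two forbidden graphs, most work concerns $(P_5,H)$-free graphs, following Cameron, Goedgebeur, Huang and Shi~\cite{CGHS21}. Our starting point is the theorem of Jooken~\cite{J26} that there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs when $H$ is the chair or the cricket. Beaton and Cameron~\cite{BC26} extended this to every $2P_2$-free bipartite graph $H$ and to every complete bipartite graph with one added edge.

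On $P_5$-free graphs, $k$-colouring was already known to be solvable in polynomial time~\cite{HKLSS10}, so the algorithmic gain from these results is the certificate. Longer paths are different, since $4$-colouring is NP-complete on $P_7$-free graphs~\cite{H16}. Kami\'nski and Pstrucha~\cite{KP19} proved finiteness when any path and any complete bipartite graph are forbidden. Forbidding a path and a triangle is much less well understood. There are finitely many $4$-vertex-critical $(P_7,C_3)$-free graphs (see~\cite{BB21} and the account in~\cite{Z25}) and infinitely many $4$-vertex-critical $(P_{11},C_3)$-free graphs~\cite{Z25}. Moreover, $4$-colouring is NP-complete on $(P_{19},C_3)$-free graphs~\cite{JKMM25}. Huang, Johnson and Paulusma~\cite{HJP15} showed that \textsc{List $4$-Colouring} is NP-complete on $P_8$-free bipartite graphs. For $k\geq4$, their classification of \textsc{List $k$-Colouring} on $(P_t,C_r)$-free graphs left just one pair $(t,r)$ undecided.

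\begin{question}[\cite{HJP15}; see also {\cite[Open Problem 10]{GJPS17}}]\label{q:P7}
Let $k\geq4$. What is the complexity of \textsc{List $k$-Colouring} on $(P_7,C_3)$-free graphs?
\end{question}

They asked separately about \textsc{List $4$-Colouring} on $P_7$-free bipartite graphs. Ordinary $4$-colouring of $(P_7,C_3)$-free graphs has also remained open~\cite{JKMM25}, and it is the missing step for computing the chromatic number in this class~\cite{GHP19}.

Let $Q_s$ be a triangle with $s\geq 0$ pendant vertices attached to one of its vertices. Our main result (Theorem~\ref{th:main} in Section~\ref{sec:cricket}) is that \textit{for all $k$ and $s$ there are only finitely many $(P_7,Q_s)$-free minimal $k$-obstructions}. The case $s=2$ takes the cricket theorem of~\cite{J26} from $P_5$ to $P_7$. The case $s=0$ gives polynomial time algorithms for Question~\ref{q:P7} and for the problems mentioned after it. In Section~\ref{sec:char} we show that $P_7$ cannot be replaced by $P_8$. There we also answer the list version of Question~\ref{q:finite} for $\{P_7,H\}$ whenever $H$ has no induced bull or house. (The \textit{bull} is a triangle with pendant vertices at two different vertices, and the \textit{house} is $\overline{P_5}$.)

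Even $P_7$-free bipartite graphs are not well-quasi-ordered by the induced subgraph relation~\cite{KL11}, so that route to finiteness is unavailable. Instead, we show that a large obstruction contains a long path along which colours can be forced (Section~\ref{sec:forcing}). Ramsey's theorem turns such paths into an infinite homogeneous array (Section~\ref{sec:arrays}), in which we find $P_7$ or $Q_s$.

Among graphs $H$ with at most five vertices, the list version of Question~\ref{q:finite} for $\{P_7,H\}$ is left open here only for the bull and the house. We do not decide the version without lists for $\{P_t,C_3\}$ with $8\leq t\leq10$.

\section{Forcing paths}
\label{sec:forcing}

A vertex or set of vertices is \textit{complete} (respectively, \textit{anticomplete}) to another set if all (respectively, no) edges between them are present. We write $N[X]$ for the set consisting of $X$ and its neighbours.

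Let $v_1v_2\ldots v_n$ be a path in a graph, not necessarily induced, and give each edge $e_i=v_iv_{i+1}$ a label $\psi(i)$. We call the labelled path \textit{forcing} if
\begin{equation}\label{eq:forcing}
i<j\text{ and }\psi(i)=\psi(j)\quad\text{imply that none of }\ v_iv_j,\ \ v_iv_{j+1},\ \ v_{i+1}v_{j+1}\ \text{ is an edge.}
\end{equation}
This is a variant of the propagation paths that Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZa,CGSZb} used for three colours and lists of size two. The first lemma finds such paths for arbitrary lists. Its proof is the familiar splitting of a minimal unsatisfiable instance at one variable. Its conclusion refines the fact that large critical graphs have long paths~\cite{KK54}.

\begin{lemma}\label{lem:find}
Every minimal $k$-obstruction with at least $(k+1)^n$ vertices contains a forcing path with $n$ vertices and at most $k^2$ labels.
\end{lemma}
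\begin{proof}
Let $(G_1,L_1)$ be the obstruction and let $v_1$ be any vertex. Suppose that for some $i\leq n$ we have a minimal $k$-obstruction $(G_i,L_i)$ with at least $(k+1)^{n+1-i}$ vertices, and a vertex $v_i$ of $G_i$.

For each $c\in L_i(v_i)$, delete $v_i$ and remove $c$ from the lists of its neighbours. The resulting instance is not colourable, so it contains a minimal $k$-obstruction $(G^c,L^c)$. The subgraph induced by $v_i$ and all the sets $V(G^c)$ has no $L_i$-colouring, so it is all of $G_i$. Hence, for some colour $c=c_i\in L_i(v_i)$, the graph $G^{c}$ has at least $(|V(G_i)|-1)/k\geq(k+1)^{n-i}$ vertices. Put $(G_{i+1},L_{i+1})=(G^{c},L^{c})$. Since $G_{i+1}$ has an $L_i$-colouring, the list of one of its vertices has changed. Let $v_{i+1}$ be such a vertex. It is adjacent to $v_i$, and $c_i\in L_i(v_{i+1})$.

Suppose that $i<j$ and $c_i=c_j$. This colour belongs to $L_j(v_j)$ and to $L_j(v_{j+1})$, although it was earlier removed from all neighbours of $v_i$. Thus $v_i$ is adjacent to neither $v_j$ nor $v_{j+1}$. It follows that the labels $\psi(i)=(c_i,c_{i+1})$ satisfy~\eqref{eq:forcing}.
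\end{proof}

The converse will be used for the constructions in Section~\ref{sec:char}.

\begin{lemma}\label{lem:converse}
If $G$ has a spanning forcing path with at least two vertices and with labels in $\{1,\ldots,q\}$, then $(G,L)$ is a minimal $q$-obstruction for some $L$.
\end{lemma}
\begin{proof}
Let $L(v_i)$ consist of the labels of the edges of the path at $v_i$. In an $L$-colouring, $v_i$ must get colour $\psi(i)$ for $i=1,\ldots,n-1$ in turn, which leaves no colour for $v_n$. To colour $G-v_h$, give $v_i$ colour $\psi(i)$ if $i<h$ and colour $\psi(i-1)$ if $i>h$. This colouring is proper by~\eqref{eq:forcing}.
\end{proof}

\section{Arrays in $P_7$-free graphs}
\label{sec:arrays}

An \textit{array} consists of a graph $R$ on $\mathbb Z$, a binary relation $\to$ on $\mathbb Z$, and a map $\psi$ from $\mathbb Z$ to a finite set, with the following properties. We identify $R$ with its edge set.
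\begin{itemize}
\item[(A1)] For every $a$, the pair $\{a,a+1\}$ is an edge of $R$. We call these edges \textit{basic}.
\item[(A2)] If $\psi(a)=\psi(b)$, then $a\nto b$ and $a\nto b+1$. In particular, $a\nto a$ and $a\nto a+1$.
\item[(A3)] If $\psi(a)=\psi(b)$ and $a<b$, then $\{a,b+1\}\notin R$.
\item[(A4)] For every $m$ there are $a,b>m$ with $a\to b$.
\end{itemize}
The \textit{graph of the array} is the infinite graph $\Gamma$ that has a vertex $a_p$ for every \textit{column} $a\in\mathbb Z$ and every \textit{row} $p\in\mathbb Z$, where
\[
a_pb_p\in E(\Gamma)\iff ab\in R,\qquad\qquad a_pb_{p'}\in E(\Gamma)\iff a\to b\quad\text{for }p<p'.
\]

\begin{lemma}\label{lem:array}
Let $\mathcal G$ be a class of $P_7$-free graphs that is closed under taking induced subgraphs. Suppose that for some $k$ there are infinitely many minimal $k$-obstructions $(G,L)$ with $G\in\mathcal G$. Then there is an array such that every finite induced subgraph of its graph belongs to $\mathcal G$.
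\end{lemma}
\begin{proof}
By Lemma~\ref{lem:find}, there is an integer $q$ such that the graphs in $\mathcal G$ contain arbitrarily long forcing paths with at most $q$ labels. Choose $q$ as small as possible.

A \textit{ray} is a graph on vertices $v_1,v_2,\ldots$, together with labels $\psi(i)\in\{1,\ldots,q\}$, in which every initial segment is a forcing path that induces a graph in $\mathcal G$. Rays exist by K\H{o}nig's lemma. They form a compact metrizable space in the product topology, and deleting the first vertex and renumbering is a continuous map of this space to itself. Every such map has a uniformly recurrent point (Birkhoff's theorem; see~\cite[Chapter~1]{F81}). Call a set of $n$ consecutive vertices an \textit{interval of length $n$}. We thus obtain a ray $G$ with the following property.
\begin{itemize}
\item[$(\dagger)$] For every interval $I$, every sufficiently long interval contains a translate of $I$ with the same adjacencies and labels.
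\end{itemize}

\noindent\textbf{Claim A.} There is an $\ell$ with the following property. For every $n$ there are an interval $I$ of length $n$ and a vertex $x\notin I$ that has a neighbour among any $\ell$ consecutive vertices of $I$.

\medskip

We use the path argument of Gy\'arf\'as~\cite{G87}. If the claim fails, then for every $\ell$ there is a $g(\ell)$ such that, for every vertex $x$, every interval of length $g(\ell)$ has a subinterval of length $\ell$ disjoint from $N[x]$. (If the interval contains $x$, first pass to the longer side of $x$.) Put $n_7=1$ and $n_i=g(n_{i+1})$ for $i<7$. For $i=1,\ldots,7$ we construct an induced path $u_1\ldots u_i$ and an interval $I_i$ of length $n_i$ such that $u_i$ and $I_i$ lie in one component of
\[
G_i=G-\bigl(N[\{u_1,\ldots,u_{i-1}\}]\setminus\{u_i\}\bigr).
\]
Choose $u_1$ and $I_1$ arbitrarily. Given $u_i$ and $I_i$, choose $I_{i+1}\subseteq I_i$ disjoint from $N[u_i]$. Let $u_{i+1}$ be the second vertex of a shortest path in $G_i$ from $u_i$ to $I_{i+1}$. The later vertices of that path avoid $N[u_i]$, so the conditions are maintained. We end with an induced $P_7$, which is a contradiction.

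\medskip

\noindent\textbf{Claim B.} For some $n$, no two disjoint intervals of length $n$ are anticomplete.

\medskip

Suppose otherwise, and let $n$ be arbitrary. By $(\dagger)$, every sufficiently long interval contains two disjoint anticomplete intervals $W,W'$ of length $n$. Choose them inside an interval $I$ given by Claim~A, with corresponding vertex $x=v_h$. If each of $W$ and $W'$ contained an induced $P_3$ in which the only neighbour of $x$ is an end, we would have an induced $P_7$. So assume that $W$ contains no such $P_3$. Then, for every component $M$ of $G[W\setminus N(x)]$, each vertex of $W\setminus M$ is complete or anticomplete to $M$.

In the path $W$, replace every maximal run of consecutive non-neighbours of $x$ by one vertex of the run. The result is a path with at least $\lfloor n/\ell\rfloor$ vertices. Its edges correspond to the edges $e_i$ of $W$ that have an end in $N(x)$, and they inherit their labels.

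The new path is forcing. Indeed, take two such edges $e_i,e_j$ with $i<j$ and equal labels. The replacement keeps each of the three pairs in~\eqref{eq:forcing} nonadjacent, unless that pair lies in a single component $M$. In that event the other ends of $e_i$ and $e_j$ are complete to $M$. If the pair is $\{v_i,v_{j+1}\}$, this makes $v_iv_j$ an edge. For the other two pairs it makes $v_iv_{j+1}$ an edge. Both conclusions contradict~\eqref{eq:forcing}.

Moreover, a label has disappeared. If $W$ comes after $x$, then by~\eqref{eq:forcing} no edge of $W$ with label $\psi(h)$ has an end in $N(x)$. If $W$ comes before $x$, the same holds for the label $\psi(h-1)$. Since $n$ was arbitrary, this contradicts the choice of $q$, and the claim follows.

\medskip

By the infinite Ramsey theorem, there are infinite sets $N_1\supseteq N_2\supseteq\cdots$ of positive integers with the following properties. The elements of $N_r$ exceed $r$ and differ pairwise by more than $2r$. For $i<j$ in $N_r$ and $-r\leq a,b\leq r$, the label of $e_{i+a}$, the adjacency of $v_{i+a}$ to $v_{i+b}$, and the adjacency of $v_{i+a}$ to $v_{j+b}$ do not depend on $i$ and $j$. These three pieces of data define $\psi$, $R$ and $\to$ on $\mathbb Z$, respectively. Every finite induced subgraph of $\Gamma$ occurs in $G$. Property (A1) is clear, (A2) and (A3) follow from~\eqref{eq:forcing}, and (A4) follows from Claim~B.
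\end{proof}

\section{Vertex-critical $(P_7,\text{cricket})$-free graphs}
\label{sec:cricket}

We need some terminology for arrays. Two columns $a,b$ are \textit{linked} if $a\to b$ or $b\to a$, and \textit{doubly linked} if both hold. We write $a\To b$ if $a\to b$ and $b\nto a$. An edge of $R$ is \textit{plain} if its ends are not linked. \textit{Plain neighbours}, \textit{plain paths} and \textit{plain components} refer to the graph on $\mathbb Z$ formed by the plain edges. A pair $\{a,b\}$ is \textit{weak} if it is a plain edge, or $a\To b$, or $b\To a$.

The two \textit{traces} of a column $c$ are $\Out(c)=\{a\mid c\to a\}$ and $\In(c)=\{a\mid a\to c\}$. Given a trace $S$ and finitely many rows, there is a vertex of $\Gamma$ whose neighbours in these rows are exactly the vertices in the columns of $S$: take $c_p$ with $p$ very small or very large. Whenever a trace is under consideration, $w$ denotes such a vertex.

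\begin{theorem}\label{th:main}
For all integers $k\geq1$ and $s\geq0$, there are only finitely many $(P_7,Q_s)$-free minimal $k$-obstructions. In particular, there are only finitely many $k$-vertex-critical $(P_7,Q_s)$-free graphs.
\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{lem:array}, there is an array whose graph $\Gamma$ is $(P_7,Q_s)$-free. We first describe the plain components and the edges between them. We then follow the basic edges until we contradict one of (A2)--(A4).

Reversing the relation $\to$ amounts to reversing the order of the rows. It changes neither the isomorphism type of $\Gamma$ nor the family of traces. We call this symmetry \textit{reversal}, and use it only in arguments that do not involve the order of the columns or $\psi$.

\begin{claim}\label{c:triangle}
No trace contains a weak pair. If a triangle of $R$ has a weak edge, then none of its vertices is linked to any column.
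\end{claim}

Suppose that a trace contains a weak pair $\{a,b\}$, where $b\nto a$. One of $a_0b_0$ and $a_0b_1$ is an edge. Together with $w$ and $a_2,\ldots,a_{s+1}$ it induces $Q_s$.

Now suppose that a trace meets a triangle $abc$ of $R$. If it contains just one of its vertices, then $a_0,b_0,c_0$ and $s$ choices of $w$ from one column induce $Q_s$. So it contains two of them, say $a$ and $b$, and these are doubly linked by the first part. Each trace of $a$ now contains $b$ but not $a$, and must therefore contain $c$. The same holds for the traces of $b$. Hence all three pairs are doubly linked, and none is weak. This proves the claim.

\begin{claim}\label{c:cycle}
If $a\To b\To c$, then $c\To a$, and none of $a,b,c$ has a plain neighbour.
\end{claim}

Claim~\ref{c:triangle}, applied to $\Out(a)$, gives $a\nto c$. If also $c\nto a$, then
\[
c_2,\ b_1,\ c_5,\ b_4,\ a_3,\ b_7,\ a_6
\]
is an induced $P_7$. So $c\To a$.

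By cyclic symmetry, it remains to exclude a plain neighbour $d$ of $b$. Claim~\ref{c:triangle} gives $a\nto d$ and $d\nto c$. If $d\to a$, then $d\To a\To b$. If $c\to d$, then $b\To c\To d$. In both cases $b$ and $d$ would be linked by the first part. So $d$ is linked to none of $a,b,c$, and
\[
d_1,\ b_1,\ c_5,\ b_3,\ a_2,\ b_6,\ a_4
\]
is an induced $P_7$. This proves the claim.

\begin{claim}\label{c:plain}
Let $abc$ be a plain path.
\begin{itemize}
\item[(a)] If $a$ and $c$ are not linked, then they lie in the same traces.
\item[(b)] If $a$ and $c$ are linked, then they have the same plain neighbours.
\end{itemize}
\end{claim}

For (a), suppose that a trace contains $a$ but not $c$. By Claim~\ref{c:triangle} it does not contain $b$, and $ac\notin R$. Then $c_1,b_1,a_1,w,a_2,b_2,c_2$ is an induced $P_7$.

For (b), suppose that $d$ is a plain neighbour of $c$ but not of $a$. By reversal we may assume that $a\to c$. Claim~\ref{c:triangle} gives $ac,bd\notin R$ and $a\nto d$. We also have $d\nto a$. If $c\to a$, this follows from Claim~\ref{c:triangle}; otherwise $d\to a$ would give $d\To a\To c$, contrary to Claim~\ref{c:cycle}. So $a$ and $d$ are not linked, and hence $ad\notin R$. If $c\to a$, then
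\[
d_1,\ c_1,\ a_2,\ c_3,\ a_1,\ c_2,\ d_2
\]
is an induced $P_7$. So $a\To c$. A trace containing $b$ would contain neither $a$ nor $c$, and would give the induced path
\[
a_1,\ c_3,\ a_2,\ b_2,\ w,\ b_4,\ a_4.
\]
Thus $b$ lies in no trace, and in particular it is not linked to $d$. Now
\[
d_1,\ c_1,\ b_1,\ a_1,\ c_2,\ b_2,\ a_2
\]
is an induced $P_7$. This proves the claim.

\medskip

Call a plain component \textit{twisted} if it contains a plain path $abc$ with $a$ and $c$ linked. By Claim~\ref{c:plain}(a), in an untwisted component any two columns joined by a plain walk of even length lie in the same traces.

\begin{claim}\label{c:twisted}
The plain edges of a twisted component form a complete bipartite graph, and only finitely many of them are basic.
\end{claim}

Let $a,c$ be as in the definition, and let $B$ be their common set of plain neighbours. Let $e\notin\{a,c\}$ be a plain neighbour of some $b\in B$. If $e$ is not linked to $c$, then Claim~\ref{c:plain}(a), applied to the path $cbe$ and a trace of $a$ that contains $c$, shows that $e$ is linked to $a$. In either case, Claim~\ref{c:plain}(b) shows that the set of plain neighbours of $e$ is $B$. This gives the first assertion.

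Among infinitely many basic plain edges of the component, there would be two, $\{i,i+1\}$ and $\{j,j+1\}$ with $i<j$, such that $\psi(i)=\psi(j)$ and $i,j$ are on the same side. Then $\{i,j+1\}\in R$, contrary to (A3). This proves the claim.

\medskip

We next study how plain components are joined. A \textit{step} is a quadruple $(z,y,x,u)$ of columns such that $zy$ and $xu$ are plain edges, $yx\in R$, and $x\To y$. Under reversal it becomes the step $(u,x,y,z)$.

\begin{claim}\label{c:step}
Let $(z,y,x,u)$ be a step. Every trace containing $u$ contains $y$, and every trace containing $z$ contains $x$. Moreover, $zyxu$ is an induced path of $R$, and $\{x,y\}$ is the only linked pair among these four columns.
\end{claim}

Claim~\ref{c:triangle} gives $zx,yu\notin R$ and $u\nto y$. If $y\to u$, then $x\To y\To u$, contrary to Claim~\ref{c:cycle}. So $y$ and $u$ are not linked. A trace containing $u$ does not contain $x$. If it does not contain $y$ either, then
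\[
y_2,\ x_1,\ y_4,\ x_3,\ u_3,\ w,\ u_5
\]
is an induced $P_7$. By reversal, $z$ and $x$ are not linked, and every trace containing $z$ contains $x$.

No trace of $z$ contains $y$, so none contains $u$. That is, $z$ and $u$ are not linked. Finally, if $zu\in R$, then $z_1,u_1,x_1,y_3,x_2,u_2,z_2$ is an induced $P_7$. This proves the claim.

\begin{claim}\label{c:two}
Let $(z,y,x,u)$ and $(z',y',x',u')$ be steps such that $x$ and $y'$ lie in the same plain component.
\begin{itemize}
\item[(a)] Every trace containing $x$ contains $x'$. In particular, $x'\to y$.
\item[(b)] Either $y\to x'$, or $yx'\in R$, or $y$ and $x'$ lie in a common twisted component.
\end{itemize}
\end{claim}

First observe that $x$ and $y'$ do not lie in exactly the same traces. Otherwise $x'\To y'$ would give $x'\To x\To y$, contrary to Claim~\ref{c:cycle}. Let $K$ be their plain component.

\smallskip
\textit{Case 1: $K$ is untwisted.} By the observation, a plain walk from $x$ to $y'$ has odd length. Hence $x$ and $z'$ lie in the same traces, and so do $u$ and $y'$. Part (a) now follows from Claim~\ref{c:step}. We also obtain $x'\to u$. The column $x'$ is not linked to $z'$, so it is not linked to $x$, and by Claim~\ref{c:step} it is not linked to $z$. If $y\nto x'$, then
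\[
z_1,\ y_1,\ x_0,\ y_3,\ x'_2,\ u_4,\ x_4
\]
is an induced $P_7$. So $y\to x'$, and (b) holds.

\smallskip
\textit{Case 2: $K$ is twisted.} Let $A,B$ be its sides, where $A$ contains a linked pair $a,c$. If $x\in B$, then $(z,y,x,a)$ and $(z,y,x,c)$ are steps. A trace of $c$ that contains $a$ then contains $y$, whereas $c$ is not linked to $y$; both statements come from Claim~\ref{c:step}. So $x\in A$, and by reversal $y'\in A$. It follows that $uy'$ is plain and that $(u,y',x',u')$ is a step.

By the observation and Claim~\ref{c:plain}(a), the columns $x$ and $y'$ are linked. Claim~\ref{c:cycle} excludes $y'\To x\To y$, so $x\to y'$. Claim~\ref{c:triangle} gives $xy'\notin R$. Note that the situation is preserved if we apply reversal and read the sequence $z,y,x,u,y',x',u'$ backwards. We show that
\begin{equation}\label{eq:pairs}
\text{none of the pairs }\ yy',\ \ zy',\ \ xx',\ \ xu'\ \text{ is linked or is an edge of }R.
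\end{equation}
By this symmetry, it suffices to treat the first two pairs. We have $y'\notin\{y,z\}$, because $uy'\in R$. The pair $\{y,y'\}$ lies in $\Out(x)$, so it is not weak. It is not doubly linked either, since $\In(y')$ would then contain the weak pair $\{x,y\}$. This settles $yy'$.

Claim~\ref{c:cycle} excludes $x'\To y'\To z$. If $z\To y'$, or if $z$ and $y'$ are doubly linked, then
\[
y_1,\ z_1,\ y'_2,\ u_2,\ x_2,\ y_3,\ z_3
\qquad\text{or}\qquad
y_1,\ z_1,\ y'_2,\ z_3,\ y_3,\ x_2,\ y_4,
\]
respectively, is an induced $P_7$. So $z$ and $y'$ are not linked. If $zy'\in R$, then this edge is plain, so $z\in B$ and $zx\in R$, contrary to Claim~\ref{c:step}. This proves~\eqref{eq:pairs}.

If $y'\to x$, then
\[
z_1,\ y_1,\ x_1,\ y'_2,\ x_3,\ y'_1,\ x_2
\]
is an induced $P_7$. So $x\To y'$. Suppose that a trace contains $x$ but not $x'$. It contains neither $u$ nor $y'$ by Claim~\ref{c:triangle}, and hence it does not contain $u'$ by Claim~\ref{c:step}. Then
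\[
u'_1,\ x'_1,\ y'_2,\ u_2,\ x_2,\ w,\ x_3
\]
is an induced $P_7$. This proves (a).

For (b), assume that $y$ and $x'$ do not lie in a common twisted component. By Claim~\ref{c:step}, every column linked to $z$ is linked to $x$, and every column linked to $u'$ is linked to $y'$. So by~\eqref{eq:pairs}, none of the pairs $zx'$, $zu'$, $yu'$ is linked. If $zx'$ or $yu'$ were in $R$, then $yzx'$ or $yu'x'$ would be a plain path with linked ends, contrary to our assumption. If $zu'\in R$, then Claim~\ref{c:plain}(a), applied to the path $x'u'z$ and the trace $\In(y)$, would give $z\to y$, which is false. Thus $yx'$ is the only possible edge of $R$ between nonconsecutive terms of
\[
z,\ y,\ x,\ u,\ y',\ x',\ u'.
\]
If it were absent, these columns would be distinct (no two vertices of $P_7$ have the same neighbourhood) and would induce $P_7$ in $R$. So $yx'\in R$. This proves the claim.

\begin{claim}\label{c:consecutive}
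Of any two consecutive basic edges, at least one is plain.
\end{claim}

By (A2), the edge $\{a,a+1\}$ is not plain exactly when $a+1\To a$. If the claim fails, then repeated use of Claim~\ref{c:cycle} shows that $a+1\To a$ for all $a$.

It follows by induction on $|a-b|$ that $a\To b$ whenever $b\equiv a-1\pmod 3$. Indeed, apply Claim~\ref{c:cycle} to $b\To b-1\To a$ if $b>a$, and to $b\To b+2\To a$ if $b<a-1$. Two distinct columns $a\equiv a'\pmod3$ do not form a weak pair, since both lie in $\Out(a+1)$. They are not doubly linked, since $\In(a')$ cannot contain both $a$ and $a+1$. So they are neither linked nor adjacent in $R$. Thus $a\to b$ holds exactly when $b\equiv a-1\pmod 3$. All edges of $R$ are weak, and $R$ is triangle-free by Claim~\ref{c:triangle}.

For $i\in\mathbb Z_3$, let $w^i$ be a vertex in a positive row and in a column congruent to $i-1$. Its neighbours in row $0$ are the vertices in the columns congruent to $i$. If $w^i,w^{i+1},w^{i+2}$ are placed in increasing rows, then the only edge among them is $w^iw^{i+2}$. We can therefore make any prescribed pair of $w^0,w^1,w^2$ the only adjacent pair.

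Call an infinite increasing sequence of columns $c(0),c(1),\ldots$ a \textit{spiral} if consecutive terms are adjacent in $R$ and $c(j+1)\equiv c(j)+1\pmod3$ for all $j$. We show that every spiral satisfies
\begin{equation}\label{eq:spiral}
c(0)c(7)\in R.
\end{equation}
Rename the residues so that $c(0)\equiv0$, and write $[j]$ for the vertex in row $0$ and column $c(j)$. The vertex $[j]$ is adjacent to neither $[j+2]$ nor $[j+3]$. If $[0][5]$ is not an edge, then both $[0][4]$ and $[1][5]$ are edges, since otherwise
\[
[2],\ w^2,\ [5],\ [4],\ w^1,\ w^0,\ [0]
\qquad\text{or}\qquad
[3],\ w^0,\ [0],\ [1],\ w^1,\ w^2,\ [5]
\]
is an induced $P_7$ for a suitable choice of the $w^i$. If $[0][5]$ is an edge, then neither $[0][4]$ nor $[1][5]$ is, because $R$ is triangle-free. This reasoning applies to every tail of the spiral. So every spiral is of one of two kinds:
\begin{itemize}
\item[(i)] all pairs $[j][j+4]$ are edges;
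\item[(ii)] no pair $[j][j+4]$ is an edge, and all pairs $[j][j+5]$ are edges.
\end{itemize}
In case (i), the sequence $c(0),c(4),c(5),c(6),\ldots$ is a spiral. It is again of kind (i), because $c(4)c(8)\in R$, and this gives~\eqref{eq:spiral}. In case (ii), if~\eqref{eq:spiral} fails, then
\[
[5],\ [0],\ w^0,\ [3],\ [2],\ [7],\ w^1
\]
is an induced $P_7$ when $w^0$ and $w^1$ are chosen nonadjacent. This proves~\eqref{eq:spiral}.

Now let $a\leq b$ be multiples of $6$. If $\{a,b+1\}\in R$, then $a,b+1,b+2,\ldots$ is a spiral, so $\{a,b+7\}\in R$. By induction, $\{a,b+1\}\in R$ for all such $a$ and $b$. Two multiples of $6$ have the same value of $\psi$, so this contradicts (A3) and proves the claim.

\medskip

We can now finish the proof. Suppose that, for some $m$, all basic edges between columns greater than $m$ are plain. Their component is untwisted by Claim~\ref{c:twisted}. By (A4) there are $a,b>m$ with $a\to b$. Then $\Out(a)$ contains every column greater than $m$ that has the parity of $b$. One of these is $a$ or $a+1$, contrary to (A2).

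So there are infinitely many positive columns $y(1)<y(2)<\cdots$ at which a basic edge that is not plain begins; we list all of them. Put $x(j)=y(j)+1$. By Claim~\ref{c:consecutive}, each quadruple
\[
\sigma_j=\bigl(y(j)-1,\ y(j),\ x(j),\ x(j)+1\bigr)
\]
is a step. The columns $x(j)$ and $y(j+1)$ lie in the same plain component.

Choose $i$ such that $y=y(i)$ has the following two properties:
\begin{itemize}
\item $\psi(y(j))=\psi(y)$ for infinitely many $j$;
\item no twisted component contains both $y$ and some $y(j)$ with $j>i$.
\end{itemize}
This is possible, because the first property holds for all but finitely many $i$, and the second holds for infinitely many $i$ by Claim~\ref{c:twisted}.

By (A2), we have $y\nto x(j)$ for infinitely many $j$. By Claim~\ref{c:two}(a), if $\Out(y)$ contains some $x(j)$, then it contains all later ones. Hence $y\nto x(j)$ for every $j$.

We show by induction that $(y-1,y,x(j),x(j)+1)$ is a step for every $j\geq i$. For $j=i$ it is $\sigma_i$. Given this step for some $j$, apply Claim~\ref{c:two} to it and $\sigma_{j+1}$. Part (a) gives $x(j+1)\to y$, and hence $x(j+1)\To y$. The first alternative in part (b) has just been excluded. The third is excluded by the choice of $i$, since $x(j+1)$ lies in the plain component of $y(j+2)$. So $\{y,x(j+1)\}\in R$, which completes the induction.

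In particular, $\{y,y(j)+1\}\in R$ for some $j>i$ with $\psi(y(j))=\psi(y)$. This contradicts (A3) and proves the theorem.
\end{proof}

The proof gives no explicit bound on the order of an obstruction. A bound can nevertheless be computed from $k$ and $s$. List the $(P_7,Q_s)$-free graphs with a spanning forcing path on $n$ vertices and at most $k^2$ labels, for $n=2,3,\ldots$, until there are none. This search ends by Theorem~\ref{th:main} and Lemma~\ref{lem:converse}, and Lemma~\ref{lem:find} then gives the bound $(k+1)^n$.

\begin{corollary}\label{cor:alg}
\leavevmode
\begin{itemize}
\item[(a)] For fixed $k$ and $s$, there is a polynomial time algorithm for \textsc{List $k$-Colouring} on $(P_7,Q_s)$-free graphs that returns either a colouring or a non-colourable induced subinstance of bounded size.
\item[(b)] There are only finitely many vertex-critical $(P_7,C_3)$-free graphs altogether, and the chromatic number of a $(P_7,C_3)$-free graph can be computed in polynomial time.
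\item[(c)] For fixed $k\geq4$, \textsc{List $k$-Colouring} on $(P_t,C_3)$-free graphs is solvable in polynomial time if $t\leq7$ and is NP-complete if $t\geq8$. The same holds for $P_t$-free bipartite graphs.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), test all induced subinstances up to the largest order of a minimal $k$-obstruction in the class. If all are colourable, then so is the input. A colouring is then found by shrinking the lists to single colours one vertex at a time, repeating the test for each choice. Part (b) follows from Theorem~\ref{th:main} and (a), because every $(P_7,C_3)$-free graph is $5$-colourable~\cite{GHM03}. Part (c) follows from (a) and the NP-completeness of \textsc{List $4$-Colouring} on $P_8$-free bipartite graphs~\cite{HJP15}.
\end{proof}

\section{Characterizations}
\label{sec:char}

We now examine how far the two forbidden graphs in Theorem~\ref{th:main} can be changed. The constructions with a complete join are modelled on the hardness reductions in~\cite{H16,HJP15}. The first shows that the path cannot be lengthened.

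\begin{theorem}\label{th:P8}
There are infinitely many bipartite $P_8$-free minimal $6$-obstructions.
\end{theorem}
\begin{proof}
To a path $v_1\ldots v_n$, add all edges between $X=\{v_i\mid i\equiv0\pmod6\}$ and $Y=\{v_i\mid i\equiv3\pmod6\}$. The resulting graph is bipartite. The path is forcing when $e_i$ is labelled by $i$ modulo $6$, so Lemma~\ref{lem:converse} applies.

An induced path that misses $X$ or $Y$ has at most five vertices. If it meets both, then it has at most three vertices in $X\cup Y$, they are consecutive, and at most two further vertices lie on either side of them. So the graph is $P_8$-free.
\end{proof}

For $s\geq1$, let $B_s$ be obtained from $K_{s,s}$ by attaching one pendant vertex to each end of one edge and then adding $s$ isolated vertices. The chair is an induced subgraph of $B_2$. We use the theorem of Cameron and Ho\`ang~\cite{CH24} that there are infinitely many $6$-vertex-critical $(2P_2,C_3+P_1,C_5)$-free graphs. These graphs are $P_7$-free.

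\begin{theorem}\label{th:dichotomy}
Let $H$ be a graph with no induced bull or house. There are only finitely many $(P_7,H)$-free minimal $k$-obstructions for every $k$ if and only if $H$ is an induced subgraph of $Q_s$ or of $B_s$ for some $s$.
\end{theorem}
\begin{proof}
For sufficiency, Theorem~\ref{th:main} covers $Q_s$. By Lemma~\ref{lem:array}, it remains to find $B_s$ in the graph of every array. The graph $B_s$ is bipartite, and the neighbourhoods of the vertices on each side are nested. If $a\To b$ for some $a$ and $b$, then every such graph embeds in the columns $a$ and $b$ by a suitable choice of distinct rows. Otherwise all linked pairs are doubly linked. By (A4) we can choose linked columns $a<b$ with $b-a$ minimum, and $b-a\geq2$ by (A2). The following vertices then induce $B_s$:
\[
a_1,\ldots,a_s,\qquad b_{s+1},\ldots,b_{2s},\qquad (a+1)_1,\quad (b-1)_{2s},\qquad (a+1)_{2s+1},\ldots,(a+1)_{3s}.
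\]

For necessity, assume finiteness for every $k$. By~\cite{CH24}, the graph $H$ is $(2P_2,C_3+P_1,C_5)$-free. By Lemma~\ref{lem:converse}, it is an induced subgraph of every $P_7$-free graph that has a sufficiently long spanning forcing path with at most six labels.

Suppose first that $H$ contains a triangle. Take a path $y_1x_1z_1y_2x_2z_2\ldots y_nx_n$ and add the edges $x_iy_j$ for all $i<j$. The path is forcing with three labels used periodically. Each $z_i$ has just two neighbours, and they are adjacent, so $z_i$ can only be an end of an induced path. The remaining vertices induce a $2P_2$-free graph. Hence the graph is $P_7$-free, and it contains $H$ when $n$ is large.

The triangle of $H$ must be some $x_iz_iy_{i+1}$. Since $H$ is $(C_3+P_1)$-free, every other vertex of $H$ has a neighbour in this triangle. It is therefore either some $y_j$ whose only neighbour in the triangle is $x_i$, or some $x_j$ whose only neighbour in the triangle is $y_{i+1}$. Vertices of both kinds would give a bull or a house. So only one kind occurs, and $H=Q_s$ for some $s$.

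Suppose now that $H$ is triangle-free. To a path $v_1\ldots v_n$, add all edges between $X=\{v_i\mid i\equiv0,1\pmod6\}$ and $Y=\{v_i\mid i\equiv3,4\pmod6\}$, and let $Z$ be the set of remaining vertices. The path is forcing with six labels used periodically. The set $X\cup Y$ induces a $P_4$-free graph, and the neighbourhood of each vertex of $Z$ is a clique. Hence the graph is $P_6$-free, and it contains $H$ when $n$ is large.

As $H$ is $2P_2$-free, it consists of isolated vertices and at most one further component $C$. If $C$ misses $X$ or $Y$, then it is a path on at most four vertices. Otherwise $C\cap(X\cup Y)$ induces a complete bipartite graph, and each vertex of $C\cap Z$ has exactly one neighbour in $C$. These neighbours are distinct, and two of them on the same side would give an induced $2P_2$. In every case, $H$ is an induced subgraph of some $B_s$.
\end{proof}

\end{document}
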